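# Superpolynomially many stable equilibria of the $N$-vortex problem on flat tori

Claude

*Autonomous unpublished manuscript*

**Abstract.** We count stable equilibria of $N$ identical point vortices in a doubly periodic domain. Numerical experiments have long suggested that the number of local minima of Coulomb energies grows exponentially in $N$. We show that on every flat torus, for infinitely many $N$, the vortex Hamiltonian has at least $\exp(N^\beta)$ pairwise incongruent local minima, where $\beta>0$ is an absolute constant. They lie in different Lyapunov stable sets. The proof starts from the universal optimality of the triangular lattice and constructs a lattice defect consisting of two dislocations. At low energy such a defect may glide along a lattice row, but it cannot leave that row.

## 1 Introduction

Let $T$ be a flat two-dimensional torus and $G$ its Green's function, $-\Delta G=\delta_0-|T|^{-1}$, $\int_TG=0$. The motion of $N$ identical point vortices on $T$ is governed by
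$$
\dot z_j=J\nabla_{z_j}H(z),\qquad H(z_1,\dots,z_N)=\sum_{j\ne k}G(z_j-z_k),\tag{1.1}
$$
where $J$ is rotation by $-\pi/2$. The function $H$ is also the logarithmic energy of $N$ equal charges in a neutralizing background.

A basic question about vortex patterns is which of them can last. For few vortices much is known. Thomson's polygon is stable precisely for $N\le7$, see [12]. For relative equilibria with vorticities of one sign, Roberts [15] related linear stability to nondegenerate constrained minima of the energy. In general domains Gebhard and Ortega [9] found linearly stable periodic motions of up to four vortices, and isoenergetically orbitally stable ones for two. Their nonlinear argument uses invariant curves and is tied to two degrees of freedom. For many vortices, the available route to stability for all time is Dirichlet's criterion. This leads to the problem of counting the local minima of $H$.

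Experiments produce a great number of such minima. Campbell and Ziff [1] catalogued stable vortex patterns, and Erber and Hockney [5] observed exponential growth in Thomson's problem for charges on the sphere. Stillinger and Weber [17] predicted this behaviour for particle systems in general.

Rigorous results are scarce. Clément and Steinerberger [2] obtained $\exp(c\sqrt N)$ *critical points* on the square torus, for infinitely many $N$ and Riesz exponents $p>5\log N$. They point out that on the sphere not even $N^{10}$ critical points are known. For (1.1) with large $N$, the only local minima we know of in the literature are global minimizers and Bravais lattices [19, 20]. Up to translation, a given torus carries only $\sum_{d\mid N}d$ lattices of $N$ points.

We prove a superpolynomial lower bound for the number of local minima of $H$. The idea is to store information in the positions of defects of the triangular lattice. Such defects have been studied numerically [7], and stable dislocations have been constructed in anti-plane lattice models [11]. The difficulty is that we know no lower bound for the barrier that pins a defect of the Coulomb lattice. Freely moving defects could meet and merge.

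We circumvent this with the classical distinction between glide and climb [10]. A dislocation can change its lattice row only by emitting or absorbing particles. We show that, for suitable large $|q|$, every nearly optimal way of inserting $q$ additional vortices into the lattice consists of exactly two dislocations. An exchange of particles between them costs a definite amount of energy, so their rows are conserved. No information about the dislocation cores is needed.

Section 2 states the result. Section 3 develops a calculus for cutting and pasting configurations. The defect is constructed in Section 4, and Section 5 places many copies of it on a torus.

## 2 Statement of results

Let $\Lambda\subset\mathbb R^2=\mathbb C$ be the triangular lattice of covolume $1$ and $\ell$ its minimal distance. Let $X$ be a set of $N$ points on a flat torus of area $N$, with periodic lift $\tilde X$. For a rapidly decreasing potential $W$ put
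$$
D_W(X)=\sum_{x\in X}\ \sum_{y\in\tilde X\setminus\{x\}}W(|x-y|)-N\sum_{\lambda\in\Lambda\setminus\{0\}}W(|\lambda|).
$$
Besides classical results, we use the following special case of the universal optimality of $\Lambda$. It is established in the recent preprint [14].

**Theorem 2.1** ([14]). *If $W(r)=e^{-sr^2}$ with $s>0$, then $D_W(X)\ge0$ for every such $X$.*

**Definition 2.2.** Two configurations are *congruent* if they differ by an isometry of $T$ and a relabelling. A *well* is a connected component of a sublevel set $\{H<c\}$. Its *bottom* is the set on which $H$ attains its minimum over the well.

Since $H\to\infty$ at collisions, the bottom of a well is a nonempty compact set of local minima of $H$. By conservation of energy it is a Lyapunov stable set of equilibria of (1.1).

**Theorem 2.3.** *There is $\beta>0$ with the following property. For every flat torus $T$ there are infinitely many $N$ for which $H$ has at least $\exp(N^\beta)$ wells, no two of which contain congruent configurations. In particular, $H$ has at least $\exp(N^\beta)$ pairwise incongruent local minima, lying in disjoint Lyapunov stable sets.*

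**Remark 2.4.** The theorem falls short of the conjectured rate $e^{cN}$, and our $\beta$ is small. It does not cover the plane or the sphere. We also do not claim that the minima are isolated modulo translations, which is why stability is asserted for sets.

## 3 Preliminaries

### 3.1 Notation

A *configuration* $X$ is a locally finite subset of the plane, or a finite subset of a flat torus identified with its lift. Integrals extend over the plane or the torus, respectively, and $\|\cdot\|$ is the $L^2$ norm. We write $\mu$ for the counting measure of $X$ and $P_x$ for the Voronoi cell of $x\in X$. Unless indicated otherwise, the constants in $\lesssim$ are absolute. Put $\langle y\rangle=1+|y|$ and $f^\sharp=\langle\cdot\rangle^{-20}*|f|$. Then $f^{\sharp\sharp}\lesssim f^\sharp$ and $f^\sharp(x)\lesssim\langle x-y\rangle^{20}f^\sharp(y)$.

Fix a small $\delta_0>0$. Consider those $t$ for which there are a rigid copy $\Lambda'$ of $\Lambda$ and an injection $\Lambda'\cap B(z,10)\to X$ that moves points by at most $t$ and whose image contains $X\cap B(z,9)$. The *distortion* $\delta(z)$ is the smaller of $\delta_0$ and the infimum of these $t$. We call $z$ *regular* if $\delta(z)<\delta_0$, and set
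$$
\alpha(z)=\delta(z)\,\big(1+\#X\cap B(z,1)\big).
$$
Rigid copies that fit overlapping balls up to $t$ agree there up to $Ct$. Hence
$$
\delta(z)\lesssim\int_{B(z,C)}\delta,\qquad \alpha\lesssim\alpha^\sharp.\tag{3.1}
$$
For the same reason there is $C_0\ge1$ such that every homeomorphism $\Phi$ with $|\nabla\Phi-I|\le\frac1{10}$ satisfies
$$
\delta_{\Phi X}(\Phi z)\le C_0\sup_{B(z,C_0)}\big(\delta_X+|\nabla\Phi-I|\big).\tag{3.2}
$$

In the regular set, joining particles at distance less than $1.2\ell$ gives a triangulation that is locally isomorphic to that of $\Lambda$. The corresponding orientation preserving, piecewise affine map $\theta$ is called a *chart*. It is locally unique up to symmetries of $\Lambda$, and $\operatorname{dist}(\nabla\theta,SO(2))\lesssim\delta$. Conversely, if $\theta$ is any Lipschitz map with $|\nabla\theta-I|\le t$ on $B(z,20)$, then $\theta^{-1}(\Lambda)$ has $\delta(z)\lesssim t$.

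We use the rigidity theorem of [8]: on a bounded Lipschitz domain, every $\theta\in H^1$ admits a rotation $R$ with
$$
\|\nabla\theta-R\|\le C\,\|\operatorname{dist}(\nabla\theta,SO(2))\|,\tag{3.3}
$$
where $C$ is invariant under scaling of the domain.

A *loop* is a counterclockwise Jordan polygon of edges in the regular set. If $\theta$ changes to $\theta+b$ along a loop $\gamma$, then $b\in\Lambda$ is its *Burgers vector*. Take the first target axis in the direction of $b$, so that $\theta_2$ is single valued, and put
$$
m(\gamma)=\#\{\text{particles inside }\gamma\}+\tfrac12\#\{\text{particles on }\gamma\}-1+\oint_\gamma\theta_2\,d\theta_1 .
$$
Suppose that $\gamma_0$ surrounds disjoint loops $\gamma_1,\dots,\gamma_k$, $k\ge0$, that the region between them is regular, and that $\theta_2$ is single valued there. The formulas of Euler and Stokes both count the triangles in this region, and comparing them gives
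$$
m(\gamma_0)=m(\gamma_1)+\dots+m(\gamma_k).\tag{3.4}
$$
If $b=0$, then $m(\gamma)$ is an integer independent of the chart, the *charge* inside $\gamma$. If $b\ne0$, shifting $\theta$ by $\lambda$ adds $|b|\lambda_2$ to $m(\gamma)$. In that case $m$ records the lattice row of the dislocation.

### 3.2 Localization of pair energies

The first step is to remove from a pair energy all terms linear in the distortion. A related resummation is used by Theil [18].

**Lemma 3.1.** *Let $W$ be a radial Schwartz function, possibly plus a smooth cutoff of a positive multiple of $-\log r$. Every configuration carries a signed measure $d_X$, equivariant under rotations and translations, with the following properties.*

*a) If $X$ consists of $N$ points on a torus of area $N$, then $d_X$ has total mass $D_W(X)$.*

*b) Apart from nonnegative contributions of the logarithm at distances below $\frac12$, we have $|d_X|(B(z,1))\lesssim(\alpha^2)^\sharp(z)$.*

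*c) If $X=X'$ on $B(z,s)$ with $s\ge C$, then $|d_X-d_{X'}|(B(z,1))\lesssim s^{-10}(\alpha^2+\alpha'^2)^\sharp(z)$.*

*d) Let $\alpha\in L^2$ and $|\nabla\Phi-I|\le g$, where $g=g_0^\sharp\in L^2$ is uniformly small. Then the total masses of $d_X$ and $d_{\Phi X}$ differ by at most $C\int(g^2+g\alpha+g\alpha^2)$.*

*The constants depend on $W$. For Schwartz functions they are bounded by a fixed seminorm of $W$.*

*Proof.* Let $\rho(z)$ be the supremum of all $\rho\ge1$ with $\delta\le\delta_0\rho^{-3}$ on $B(z,\rho)$. By (3.1),
$$
\alpha^\sharp(z)\gtrsim\rho(z)^{-23},\qquad(\alpha^2)^\sharp(z)\gtrsim\rho(z)^{-26}.\tag{3.5}
$$
Call $x\in X$ *interior* if $\rho(x)$ exceeds a large constant. For such $x$, chaining overlapping balls gives one rigid copy of $\Lambda$ that approximates $X\cap B(x,t)$ up to $Ct^2\sup_{B(x,t)}\delta$, for all $1\le t<\rho(x)$. Call $(x,\lambda)$ *admissible* if $x$ is interior and $0<|\lambda|\le\rho(x)/5$. Let $x_\lambda$ then be the particle with label $\lambda$ relative to $x$.

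For an edge $e$ write $s_e=|e|-\ell$. A strip of triangles is infinitesimally rigid. So the first variation of the distance between the sites $0$ and $\lambda$ has the form $\sum_ec_\lambda(e)s_e$, with polynomially bounded coefficients supported in $B(0,3|\lambda|)$. By averaging we make these coefficients equivariant under the six rotations of $\Lambda$. For admissible $(x,\lambda)$, the expressions
$$
W(|x_\lambda-x|)-W(|\lambda|)-W'(|\lambda|)\sum_ec_\lambda(e)s_e,\qquad
-p\Big(|P_x|-1-\frac1{3\ell}\sum_{e\ni x}s_e\Big)\tag{3.6}
$$
vanish to second order at rigid lattices. Choose the constant $p$ so that, for $X=\Lambda$, the coefficients of a given $s_e$ in all expressions (3.6) add up to zero. By equivariance the same $p$ works for every edge.

Now start from the measure
$$
\sum_{x\in X}\Big(\sum_{y\ne x}W(|x-y|)-\sum_{\lambda\ne0}W(|\lambda|)+p\Big)\delta_x-p\,dz,
$$
which satisfies a). For interior $x$, move the mass $-p|P_x|$ to $x$. Then move each linear term subtracted in (3.6) from $x$ to the midpoint of its edge. The result is $d_X$.

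This measure consists of the remainders (3.6) and three kinds of leftover terms:

- pair and lattice terms that belong to no admissible $(x,\lambda)$;
- the terms containing $p$ at particles that are not interior and on their cells;
- the sums collected at midpoints $z$, in which all terms with $|\lambda|\le c\rho(z)$ are present.

The remainders are bounded by $C_k|\lambda|^{-k}\sup_{B(x,4|\lambda|)}\delta^2$ for every $k$. By the choice of $p$, the leftover terms near $z$ are tails, beginning at distance $c\rho(z)$, of rapidly convergent sums. With (3.1) and (3.5) this proves b). The factor $\#X\cap B(z,1)$ in $\alpha$ accounts for accumulations of particles.

In c), all terms of range less than $cs$ agree. The same estimates bound the others with a gain of $s^{-10}$.

For d), move the particles along $(1-t)\mathrm{id}+t\Phi$, keeping the interior particles and admissible pairs of $X$. At $t=1$ the resulting measure differs from $d_{\Phi X}$ by an absolutely summable rearrangement of mass, by (3.5). The $t$-derivative of a remainder is at most $C_k|\lambda|^{-k}(\sup\delta+\sup g)\sup g$, with suprema over $B(x,4|\lambda|)$. Since $rW'(r)$ is bounded and rapidly decreasing, the leftover terms near $z$ have derivative $O(g\,(\alpha^2)^\sharp)$. Summation gives d). ∎

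### 3.3 Coercivity

We rescale $T$ to area $N$. Let $p_t$ be the heat kernel of the plane and put
$$
D(X)=\int_0^\infty D_{p_t}(X)\,dt .
$$
By the heat kernel representation of $G$, the function $D$ differs from $H$ by a constant depending only on $T$ and $N$.

Rigidity estimates close to the next one have been announced by Muratov and Simon [13], using a computer-assisted calibration. We derive the form we need from Theorem 2.1.

**Proposition 3.2.** *For $N$ points on a torus of area $N$ we have $\int\alpha^2\lesssim D(X)$.*

*Proof.* All $D_{p_t}$ are nonnegative. It therefore suffices to show $\int\alpha^2\lesssim D_f$ for $f(r)=e^{-s(r^2-\ell^2)}$ and all large $s$. Split $f=f_1+f_2$ by a smooth cutoff, with $f_1=f$ for $r\le1.2\ell$ and $f_1=0$ for $r\ge1.3\ell$. By Lemma 3.1, $|D_{f_2}|\le o(1)\int\alpha^2$ as $s\to\infty$. Moreover,
$$
D_{f_1}=\sum_xQ_x,\qquad Q_x=\sum_{y\ne x}f_1(|x-y|)-6+6s\ell^2(|P_x|-1).
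$$

Call $x$ *short* if $f_1(|x-y|)\ge s^2$ for some $y\ne x$, and *crowded* if it lies within distance $5$ of a short particle. The negative terms in $Q_x$ are $O(s)$. Each short particle has boundedly many non-short particles within distance $5$. Hence the sum of $Q_x$ over crowded particles exceeds the sum of their $1+|P_x|$, plus the number of pairs closer than $\ell/2$.

Near any other particle, mutual distances are at least $\ell-o(1)$. By Fejes Tóth [6], in a set with minimal distance $\ell$ each Voronoi cell has area at least $1$, with equality only for the regular hexagon. Fix a small $\tau$. By compactness, one of the following two cases occurs for large $s$.

In the first case $|P_x|\ge1+c(\tau)$. Then $Q_x\ge1+|P_x|$.

In the second case $x$ has six neighbours, at distances $\ell+t_k$ and with consecutive angles $\pi/3+\phi_k$, where $|t_k|,|\phi_k|\le\tau$. For $t=0$ the cell has area $\frac{\ell^2}4\sum\tan(\pi/6+\phi_k/2)$. Therefore
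$$
|P_x|-1-\frac1{3\ell}\sum t_k\ge c\sum\phi_k^2-C\sum t_k^2 .
$$
We also have $f(\ell+t)-1+2s\ell t\ge c\min(s^2t^2,s|t|)-st^2$. For small $\tau$ and large $s$ these inequalities give $Q_x\ge\sum(t_k^2+\phi_k^2)$.

If $z$ is close to a particle and all particles near $z$ are of this last kind, their $Q_x$ control $\alpha(z)^2$. Every other $z$ lies near a particle of one of the previous kinds, or in its cell. Large values of $(\#X\cap B(z,1))^2$ are controlled by the number of close pairs. Thus $\int\alpha^2\lesssim D_{f_1}$, uniformly for large $s$. ∎

### 3.4 Restoring the charge balance

Fix a radial Schwartz function $\eta$ whose Fourier transform equals $1$ near $0$ and has small support. Poisson's formula gives $\eta*\mu=1$ for rigid copies of $\Lambda$. Comparing with such a copy as in Lemma 3.1, we obtain
$$
|\eta*\mu-1|\lesssim\alpha^\sharp,\qquad
|\eta*(\mu-\mu')|(z)\lesssim s^{-10}(\alpha+\alpha')^\sharp(z)\quad\text{if }X=X'\text{ on }B(z,s).\tag{3.7}
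$$
From now on $W$ is defined by $\hat W(k)=(1-\hat\eta(k)^2)/|k|^2$, and $d_X$ is the associated measure. Ewald's splitting of $G$ reads
$$
D(X)=D_W(X)+\min\big\{\|F\|^2:\operatorname{div}F=\eta*\mu-1\big\}.\tag{3.8}
$$

A *pair* $(X,F)$ consists of a configuration with $\alpha\in L^2$ and a vector field $F\in L^2$. We put
$$
\sigma=\alpha+|F|,\qquad A=\int\sigma^2,\qquad
\mathcal E(U)=d_X(U)+\int_U|F|^2,\qquad h=\eta*\mu-1-\operatorname{div}F .
$$
The total energy is denoted by $\mathcal E$. The pair is *balanced* if $h=0$. The size of a pair at distance about $r$ from $x$ is measured by
$$
A_r(x)=\frac1r+\int\omega_r(y-x)\,\sigma(y)^2\,dy,\qquad
\omega_r(y)=\min\Big(\frac{\langle y\rangle}r,\frac r{\langle y\rangle}\Big)^{1/2},
$$
where on a torus $|y-x|$ means the distance. The sum of $A_r(x)$ over dyadic $r\ge1$ is $O(1+A)$.

A pair with small $h$ can be balanced by a deformation with prescribed Jacobian, in the spirit of [3]. Let $\varphi$ be a standard mollifier.

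**Lemma 3.3.** *Let $(X,F)$ be a pair with $h\in L^2$ and with $\nu:=\|\varphi*h\|_{L^4}$ sufficiently small. There is a balanced pair $(\Phi X,F')$, in the plane or on a dilated torus, with $|\nabla\Phi-I|\lesssim\nu$ and*
$$
\mathcal E'\le\mathcal E+C\big(\|h\|^2+\|h\|A^{1/2}+\nu A\big).\tag{3.9}
$$
*In the plane, with $\mathsf n=\|h/\omega_r\|$, we also have*
$$
\mathcal E'\le\mathcal E+C\big(\mathsf n^2+\mathsf nA_r(0)^{1/2}+\mathsf nA_r(0)\big).\tag{3.10}
$$
*Moreover, there is a function $\varrho$ with $\|\varrho\|\lesssim\|h\|$ such that*
$$
\sigma'\circ\Phi\lesssim\alpha^\sharp+|F|+\varrho,\qquad\sigma\lesssim(\alpha'^\sharp+|F'|)\circ\Phi+\varrho .\tag{3.11}
$$

*Proof.* We solve
$$
k=\varphi*h-\det\nabla v,\qquad v=\varphi*v_0,\qquad v_0=\nabla\Delta^{-1}k .
$$
On a torus, the mean $\bar k$ contributes $\bar ky/2$ to $v_0$. The Calderón–Zygmund inequality gives $\|\nabla v\|_{L^4}+\|\nabla v\|_{L^\infty}\lesssim\|k\|_{L^4}$. So the iteration contracts in a small ball of $L^4$, and $\|k\|_{L^4}\lesssim\nu$.

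The weights $\omega_r^{-2}$ are Muckenhoupt $A_2$ weights, uniformly in $r$. The weighted Calderón–Zygmund inequality [16], applied to the iterates, therefore gives
$$
\|k/\omega\|+\|\nabla v_0/\omega\|\lesssim\|h/\omega\|
$$
for $\omega=1$, and in the plane for $\omega=\omega_r$. Put $\Phi=\mathrm{id}+v$ and $g=C(\nabla v_0)^\sharp\ge|\nabla v|$. Then
$$
g\lesssim\nu,\qquad\|g/\omega\|\lesssim\|h/\omega\|,\qquad g\lesssim\omega\,\|h/\omega\| .\tag{3.12}
$$

Write $\varphi-\delta_0=\operatorname{div}\mathcal K$, where $\delta_0$ is here the Dirac mass and $\mathcal K\in L^1$ has compact support. With $f_1=\mathcal K*(h+k)$ we have $\operatorname{div}(F-f_1)=\eta*\mu-\det\nabla\Phi$. Hence the Piola transform of $F-f_1$ has divergence $\Phi_\#(\eta*\mu)-1$.

For each particle $x$, move the mass $\eta(y)\,dy$ along the segment from $\Phi(x+y)$ to $\Phi(x)+y$. This segment has length $\lesssim\langle y\rangle^{21}g(x)$, and the interpolating maps are bi-Lipschitz in $y$. Thus
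$$
\eta*\Phi_\#\mu-\Phi_\#(\eta*\mu)=\operatorname{div}f_2,\qquad |f_2\circ\Phi|\lesssim g(1+\alpha^\sharp).
$$
Adding $f_2$ to the Piola transform yields a balanced pair with
$$
|F'\circ\Phi-F|\lesssim|f_1|+g(1+\alpha^\sharp+|F|).
$$
Together with (3.2), this gives (3.11) for $\varrho=g+|f_1|$. Together with Lemma 3.1 d), it gives
$$
\mathcal E'\le\mathcal E+C\int\big(\varrho^2+\varrho\sigma+g\sigma^2\big).\tag{3.13}
$$
Now (3.9) and (3.10) follow from (3.12). ∎

The same proof yields (3.11) and (3.13), with $\varrho=g=|\nabla\Phi-I|$, when a balanced pair on a torus is mapped by an area preserving linear map $\Phi$ close to the identity.

### 3.5 Cutting along an annulus

Given $M$, we call $(x,r)$ *quiet* if $A_r(x)\le M$ and $\delta\le\delta'$ on $\{r/8<|y-x|<8r\}$. Here $\delta'$ and $1/r$ are required to be sufficiently small in terms of $M$. By (3.1), this is automatic with $M=1$ if $A_r(x)\le\varepsilon_0$, for a small absolute constant $\varepsilon_0$.

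**Lemma 3.4.** *Let $(X,F)$ be balanced and let $(0,r)$ be quiet.*

*a) After a rotation, $\theta(y)=y+u(y)$ for $r/4<|y|<6r$, where $u$ has a period $b\in\Lambda$ and $|b|^2+\|\nabla u\|^2\lesssim A_r(0)$. In particular, $b=0$ if $A_r(0)\le\varepsilon_0$. There are a loop $\gamma$ in this annulus surrounding $0$, and a choice of chart, such that $|u|\le C_M$ on $\gamma$ and $|m(\gamma)|\le C_Mr$.*

*b) If $b=0$, there are an inner pair in the plane and an outer pair with the following properties. The inner pair equals $(X,F)$ on $B(0,2r)$, and is a rigid lattice with zero field outside $B(0,3r)$. For the outer pair the two regions are interchanged. We have*
$$
|\mathcal E^{\rm in}-\mathcal E(B(0,r))|+|\mathcal E^{\rm out}-\mathcal E(B(0,r)^c)|\lesssim A_r(0).
$$
*Both pairs satisfy $\|h/\omega_r\|^2\lesssim A_r(0)$, and their own $A_r(0)$ is bounded by a constant times that of $(X,F)$. For fixed $M$, we have $\|\varphi*h\|_{L^4}\to0$ as $\delta',1/r\to0$.*

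*Proof.* a) Apply (3.3) on a chain of overlapping sectors. Consecutive rotations differ by $O(\sqrt M/r)$, so the holonomy of $\theta$ has no rotational part, and $\|\nabla u\|^2\lesssim A_r(0)$. Between adjacent triangles $\nabla u$ changes by $O(\delta')$. With the $L^2$ bound this implies $\sup|\nabla u|\to0$ as $\delta',1/r\to0$.

Choose a circle of radius $t\in(r,2r)$ over which the integrals of $|F|$ and of the local supremum of $|\nabla u|$ are $O(A_r(0)^{1/2})$. Let $\gamma$ follow this circle at bounded distance. This bounds $|b|$ and the oscillation of $u$ on $\gamma$, and a lattice shift of $\theta$ makes $u$ bounded there.

The divergence theorem gives $\int_{B(0,t)}\eta*\mu=\pi t^2+O_M(1)$. So $\gamma$ surrounds $\pi t^2+O_M(r)$ particles. Since $\oint_\gamma\theta_2\,d\theta_1=-\pi t^2+O_M(r)$, the bound on $m(\gamma)$ follows.

b) Let $\bar u$ be the mean of $u$. Let $\chi$ be a cutoff at scale $r$ that equals $1$ on $B(0,2r)$ and $0$ outside $B(0,3r)$. In the annulus, define the two new configurations as the preimages of $\Lambda$ under
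$$
y+\bar u+\chi(u-\bar u)\qquad\text{and}\qquad y+\bar u+(1-\chi)(u-\bar u).
$$
Give them the fields $\chi F$ and $(1-\chi)F$. By Poincaré's inequality their distortions have squared $L^2$ norm $O(A_r(0))$ in the annulus. The energy estimate follows from Lemma 3.1 b) for $r<|y|<4r$, and from Lemma 3.1 c) elsewhere. Finally,
$$
h^{\rm in}=(\eta*\mu^{\rm in}-1)-\chi(\eta*\mu-1)-\nabla\chi\cdot F ,
$$
and there is a similar formula for $h^{\rm out}$. By (3.7) we obtain the weighted bound, and also $\|\varphi*h\|_{L^\infty}\to0$. ∎

On a torus we can cut at several distant points $x_i$ at once. The errors for the common outer pair, including $\|h^{\rm out}\|^2$, are then $O(\sum_iA_r(x_i))$.

**Corollary 3.5.** *Every pair with $\|\varphi*h\|_{L^4}$ sufficiently small satisfies $\mathcal E\ge cA-C\|h\|^2$.*

*Proof.* On a torus, balance the pair. Proposition 3.2, (3.8) and (3.2) give $\int\alpha^2\lesssim\mathcal E'+\|h\|^2$. Lemma 3.1 b) gives $\|F\|^2\le\mathcal E+C\int\alpha^2$. Insert (3.9) and absorb the terms containing $A$.

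For a balanced pair in the plane, $A_r(0)\to0$ as $r\to\infty$. Take the inner pair for large $r$ and place it in a much larger torus that is compatible with its exterior lattice. By Lemma 3.1 c) and (3.7), the estimate passes to the limit. An unbalanced pair in the plane is now treated by balancing it, as on the torus. ∎

## 4 A defect consisting of two dislocations

For a pair in the plane all large loops have zero Burgers vector. By (3.4) they have a common charge, which we call the charge of the pair. Balancing does not change it. Define
$$
e(q)=\inf\{\mathcal E:(X,F)\text{ is a balanced pair in the plane of charge }q\}\in[0,\infty].
$$
Suppose that a balanced pair of charge $q$ has $A_r(x)\le\varepsilon_0$, and let $q'$ be the charge inside this annulus. Lemma 3.4 and (3.10) give
$$
|q'|\lesssim r,\qquad\mathcal E^{\rm in}\ge e(q')-CA_r(x),\qquad\mathcal E^{\rm out}\ge e(q-q')-CA_r(x).\tag{4.1}
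$$

### 4.1 Two energy estimates

**Lemma 4.1.** *a) The number $\kappa=\liminf_{|q|\to\infty}e(q)/\log|q|$ is finite.*

*b) Consider a sequence of balanced pairs in the plane with $A=O(\log r)$. Assume that $(0,r)$ is quiet with fixed $M$ and $\delta',1/r\to0$, and that $b\ne0$. Then*
$$
\mathcal E(B(0,r))\ge\big(\tfrac\kappa2-o(1)\big)\log r .
$$

*Proof.* For $b\in\Lambda\setminus\{0\}$ and $a=iRb/|b|$ put
$$
\theta_*(y)=y+\frac b{2\pi}\arg\frac{y-a}{y+a}.
$$
This map is well defined and odd modulo $\Lambda$, and $|\nabla\theta_*-I|\lesssim|b|R/|y^2-a^2|$.

a) Take $|b|=\ell$. Let $X$ equal $\theta_*^{-1}(\Lambda)$ outside two discs of fixed large radius around $\pm a$, and let it be empty inside them. Then $\int\alpha^2\lesssim\log R$, and by (3.4) the charge is $2\ell R+O(1)$.

Let $\varphi_s$ be the mollifier at scale $s$. Convolving $\eta*\mu-1$ with a suitable integrable kernel gives a field $F$ with $\|F\|\lesssim s\|\alpha\|$ and $h=\varphi_s*(\eta*\mu-1)$. By (3.7), $\|h\|_{L^4}\lesssim s^{-1/2}$, uniformly in $R$. Fix $s$ large. Lemma 3.3 then gives a balanced pair of energy $O(\log R)$.

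b) Let $R\ge10r$. By Lemma 3.4 a), the difference $\theta(y)-\theta_*(a+y)$ has a single valued lift $w$ on the annulus. We can choose it with $\|\nabla w\|+\|w\|/r\le C_M$, and $\sup|\nabla w|\to0$.

Interpolate as in Lemma 3.4 b). This inserts the part of $(X,F)$ in $B(0,2r)$ into $(\theta_*^{-1}(\Lambda),0)$ at $a$. Insert its point reflection at $-a$. By (3.4) and Lemma 3.4 a), the new pair has charge $2|b|R+O_M(r)$.

Take for $R$ a large fixed multiple of $r$, so that the charge is at least $r$. The new pair has energy at most $2\mathcal E(B(0,r))+C_M$. It also satisfies $\|h\|\le C_M$ and $\|\varphi*h\|_{L^4}\to0$. By (3.9), balancing costs $o(\log r)$. The claim follows from the definition of $\kappa$. ∎

The measure $\mathcal E$ need not be positive. The next lemma shows that it is almost positive on regions of small distortion, even when these surround dislocations.

**Lemma 4.2.** *For every $\varepsilon>0$ there are $\delta',L'>0$ with the following property. Let $(X,F)$ be a balanced pair in the plane with $(\alpha^2)^\sharp\le\delta'^2$ on the $L'$-neighbourhood of a set $U$. Then*
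$$
\mathcal E(U)\ge-\varepsilon A-C\int_{\operatorname{dist}(\cdot,\partial U)<L'}(\sigma^2)^\sharp .
$$

*Proof.* Fix a small $\tau$. Let $n$ range over $\lceil\tau^{-3}\rceil$ consecutive dyadic numbers larger than $\tau^{-2}$, the largest being $n_1$. Take $L'=100n_1$, and then $\delta'$ sufficiently small.

At each particle in $U$ consider the six half-open rhombi $P$ that a chart maps onto period cells of $n\Lambda$ with a vertex at that particle. Give each the weight $1/(6n^2)$. Away from $\partial U$ they cover every point of $U$ with total weight $1$. So it suffices to bound the weighted sum of the $\mathcal E(P)$ from below.

Let $y=\theta^{-1}$ on $\theta(P)$, and let $y_P$ be its best affine approximation in $L^2$. Let $P'$ be the boundary layer of $P$ of width $\tau n$. Identifying $P$ with $\theta(P)$, put
$$
E_P=\frac1{(\tau n)^2}\int_P|y-y_P|^2+\int_{P'}\big(|\nabla y-\nabla y_P|^2+(\sigma^2)^\sharp\big)+\tau\int_P(\sigma^2)^\sharp .
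$$
We claim that for some $n$ the weighted sum of the $E_P$ is $O(\tau A)$.

Apply (3.3) on a boundedly overlapping family of balls of radius $10n_1$. Each point lies in $P'$ for a fraction $O(\tau)$ of the rhombi containing it, which handles the second term. For the first term we use Dorronsoro's inequality [4],
$$
\int_0^\infty\!\!\int_{\mathbb R^2}\ \inf_{l\text{ affine}}\ \frac1{t^4}\int_{B(x,t)}|u-l|^2\ \,dx\,\frac{dt}t\lesssim\|\nabla u\|^2 .
$$
In each ball we apply it to an extension of $y$ minus a rigid motion. Summed over all $n$, the first terms contribute $O(\tau^{-2}A)$. So one $n$ has the required bound.

Fix this $n$ and a rhombus $P$. If $\int_P|F|^2>1$, then $\mathcal E(P)\ge0$ by Lemma 3.1 b). Otherwise cut off $y-y_P$ and $F$ in the outer half of $P'$. This gives a pair on the torus $\mathbb R^2/\nabla y_P(n\Lambda)$.

By Lemma 3.1 and (3.7), its energy is $\mathcal E(P)+O(E_P)$ and it satisfies $\|h\|^2\lesssim E_P$. Moreover $\|h\|$ is small, because $\tau$ and $\delta'$ are. Corollary 3.5 gives $\mathcal E(P)\ge-CE_P$. Sum over $P$ and take $\tau$ small. ∎

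### 4.2 The structure of near minimizers

**Proposition 4.3.** *Let $\delta_1>0$ be sufficiently small. There are $q\ne0$ with $e(q)<\infty$, and $\varepsilon_1,R_0>0$, such that the following holds. For every balanced pair in the plane of charge $q$ with $\mathcal E\le e(q)+\varepsilon_1$, there are points $x^\pm$ at a distance $d\in[10^4C_0,R_0]$ such that*
$$
\{\delta\ge\delta_1\}\subset B(x^+,d/1000)\cup B(x^-,d/1000).
$$
*The Burgers vectors around these two discs are nonzero and opposite.*

*Proof.* **Step 1: choice of the charge.** We use Ekeland's perturbation argument. Take a sequence $q_0$ with $|q_0|\to\infty$ and $e(q_0)/\log|q_0|\to\kappa$. Let $q$ minimize
$$
e(q)+|q-q_0|\,\frac{\log^2|q_0|}{|q_0|},
$$
and write $Q=|q|$. Then $q/q_0\to1$, $e(q)/\log Q\to\kappa$, and
$$
e(q-q')\ge e(q)-2|q'|Q^{-1}\log^2Q\qquad\text{for all }q'.\tag{4.2}
$$
We first ignore the bound $d\le R_0$. Suppose that the assertion fails for every $q$ in the sequence. Then there is a sequence of counterexamples with $\mathcal E-e(q)\to0$. By Corollary 3.5 they satisfy $A\le C_1\log Q$.

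**Step 2: no distorted point is isolated.** We claim that for every $\delta'\in(0,\delta_0]$ there is $\varepsilon'>0$ such that eventually
$$
A_r(x)\ge\varepsilon'\qquad\text{whenever }\delta(x)\ge\delta'\text{ and }1\le r\le Q^{1/4}.\tag{4.3}
$$
Otherwise cut at $(x,r)$. Corollary 3.5 and (3.1) give $\mathcal E^{\rm in}\ge c\delta'^2-C\varepsilon'$. By (4.1) and (4.2), $\mathcal E^{\rm out}\ge e(q)-C\varepsilon'-o(1)$. For small $\varepsilon'$ this contradicts $\mathcal E^{\rm in}+\mathcal E^{\rm out}\le\mathcal E+C\varepsilon'$.

Summing (4.3) over dyadic $r$, we obtain
$$
\int_{B(x,Q^{1/2})}\sigma^2\ge c\varepsilon'\log Q\qquad\text{if }\delta(x)\ge\delta'.\tag{4.4}
$$
Since $q\ne0$, some point is not regular. Hence $A\gtrsim\log Q$, and therefore $\kappa>0$. It also follows from (4.4) that $\{\delta\ge\delta'\}$ is covered by a bounded number of discs of radius $2Q^{1/2}$, the bound depending on $\delta'$.

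**Step 3: clusters.** Apply this to $Z=\{\delta\ge\delta_1\}$. Pass to a subsequence along which the number of discs is constant and the logarithms of the distances between their centres, divided by $\log Q$, converge in $[0,\infty]$. Group together the discs for which this limit is less than $1$.

We obtain points $x_1,\dots,x_k\in Z$ and numbers $0.9<t_1<t_2<1$ such that
$$
Z\subset\bigcup_jB(x_j,o(Q^{t_1})),\qquad|x_i-x_j|\ge Q^{1-o(1)}\quad(i\ne j).
$$
For a suitable fixed $M$, at least half of the dyadic $r\in[Q^{t_1},Q^{t_2}]$ satisfy $A_r(x_j)\le M$. For each $\delta'$, only boundedly many of these annuli meet $\{\delta\ge\delta'\}$. A diagonal argument gives quiet $(x_j,r_j)$ with $r_j\in[Q^{t_1},Q^{t_2}]$ and $\delta'\to0$.

None of their Burgers vectors vanishes. Otherwise we could cut there, and the enclosed charge would be $O(r_j)$. Then (3.9) and (4.2) would give $\mathcal E^{\rm out}\ge e(q)-o(\log Q)$. On the other hand, (4.4) and Corollary 3.5 would give $\mathcal E^{\rm in}\ge c\log Q$, a contradiction. Large loops have zero Burgers vector, so $k\ge2$.

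**Step 4: there are only two clusters.** Let $U$ be the complement of the discs $B(x_j,r_j)$. Near $U$ we have $(\alpha^2)^\sharp\le C\delta_1^2+o(1)$. We require $\delta_1$ to be so small that Lemma 4.2 applies with $\varepsilon=\kappa/(10C_1)$. Neither $\kappa$ nor $C_1$ depends on $\delta_1$. Together with Lemma 4.1 b), this gives
$$
(\kappa+o(1))\log Q=\mathcal E(U)+\sum_j\mathcal E(B(x_j,r_j))\ge\Big(\frac{0.9\,k}2-\frac1{10}-o(1)\Big)\kappa\log Q .
$$
Hence $k=2$. So the pairs are eventually not counterexamples, which proves the assertion for some $q$ and $\varepsilon_1$.

Finally, fix this $q$. The centres $x^\pm$ can be chosen in $Z$, and the argument just given also allows us to require $Z\subset B(x^+,Q)\cup B(x^-,Q)$. By Lemma 3.4 a), $A_r(x^+)>\varepsilon_0$ for $10Q\le r\le d/20$. Since $A$ is bounded in terms of $q$, so is $d$. ∎

We now fix $\delta_1\le\delta_0/(10C_0)^3$ and the corresponding $q$, and write $e=e(q)$. Constants may depend on these choices from here on. The next lemma is an instance of Widman's hole filling method.

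**Lemma 4.4.** *There is $\vartheta\in(0,1]$ with the following property. If a balanced pair in the plane has charge $q$ and energy $e+\xi$ with $\xi\le\varepsilon_1$, and if $\delta(x)\ge\delta_1$, then*
$$
\sum_{t\ge r,\ t\text{ dyadic}}A_t(x)\lesssim r^{-\vartheta}+\xi\qquad(r\ge1).
$$

*Proof.* Suppose that $r\ge100R_0$ and $A_r(x)\le\varepsilon_0$. The annulus then encloses the whole charge $q$, so (4.1) gives $\mathcal E^{\rm out}\le\xi+CA_r(x)$. By Corollary 3.5,
$$
\int_{|y-x|>4r}\sigma^2\lesssim A_r(x)+\xi .
$$
For all other $r$ this inequality holds trivially, since $A$ is bounded and $A_r\ge1/r$.

Let $\Sigma_j=\sum_{i\ge j}A_{2^i}(x)$. Summing the weights, we get
$$
\Sigma_j\lesssim A_{2^j}(x)+\int_{|y-x|>2^{j+2}}\sigma^2 .
$$
Hence $\Sigma_j\le C(\Sigma_j-\Sigma_{j+1}+\xi)$, that is, $\Sigma_{j+1}\le(1-1/C)\Sigma_j+\xi$. Iteration finishes the proof. ∎

## 5 Many defects on a torus

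### 5.1 Persistence of the defects

Let $K$ be large. Choose a dyadic $r$ comparable to $K^{8/\vartheta}$, and put $L=r^4$. In this section $o(1)$ refers to $K\to\infty$ and is uniform in the configuration. A *core point* is a point with $\delta\ge\delta_0/(2C_0)$.

We consider balanced pairs with
$$
\mathcal E<Ke+1/K\tag{5.1}
$$
on a torus of injectivity radius at least $L$. Such a pair is *marked* by core points $x_1,\dots,x_K$ if the following conditions hold, where $S(t)=\sum_iA_t(x_i)$ and $\varepsilon_2$ is a small constant:

- the mutual distances of the $x_i$ are at least $L/100$;
- $S(r)\le\varepsilon_2$;
- each annulus $(x_i,r)$ encloses the charge $q$.

**Lemma 5.1.** *For small $\varepsilon_2$ and large $K$, every marked pair satisfies $S(r)=o(1)$. All its core points lie in $2K$ discs $B(x_i^\pm,d_i/100)$, where $d_i=|x_i^+-x_i^-|\ge10^3C_0$ and $|x_i^\pm-x_i|\lesssim1$. For each $i$, the two discs have nonzero opposite Burgers vectors, and $\int_{B(x_i,r)}\sigma^2\lesssim1$.*

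*Proof.* Let $I$ be the set of dyadic numbers in $[r^{1/2},r^2]$. Suppose that $s\in I$ satisfies $S(s)\le\varepsilon_2$ and that the annuli $(x_i,s)$ enclose the charge $q$. Cut along all of them and balance the inner pairs. This gives pairs $Y_i$ in the plane, of charge $q$ and energy $e+\xi_i$ with $\xi_i\ge0$. Lemma 3.4, (3.10), Corollary 3.5 and (5.1) give
$$
\sum_i\xi_i+A^{\rm out}\lesssim S(s)+1/K .\tag{5.2}
$$
In particular, $\xi_i\le\varepsilon_1$. By (3.2), each $Y_i$ has a point with $\delta\ge\delta_1$ at bounded distance from the image of $x_i$.

We claim that
$$
\sum_{t\in I}S(t)\lesssim S(s)+o(1).\tag{5.3}
$$
The sum has three contributions, apart from the negligible terms $K/t$.

- By Lemma 4.4 and (3.11), the disc $B(x_i,s)$ contributes at most $C(r^{-\vartheta/2}+\xi_i+A_s(x_i))$ to $\sum_{t\in I}A_t(x_i)$.
- Since $A\lesssim K$, the discs around the other centres contribute $O(K^2(r^2/L)^{1/2})=o(1)$ in total.
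- The function $\sum_i\sum_{t\in I}\omega_t(\cdot-x_i)$ is bounded. So the complement of the discs contributes $O(A^{\rm out}+S(s))$.

With (5.2), these estimates prove (5.3).

First take $s=r$. By (5.3), all annuli $(x_i,t)$ with $t\in I$ are regular, so they enclose the charge $q$. Since $\#I\to\infty$, some $s\in I$ has $S(s)=o(1)$. Applying (5.3) with this $s$ gives $S(r)=o(1)$.

Now use (5.2) with $s=r$ once more. It shows that there are no core points outside the discs $B(x_i,r)$. Inside them, the assertions follow from Proposition 4.3 for $Y_i$, by (3.2) and (3.11). ∎

### 5.2 Counting the wells

*Proof of Theorem 2.3.* **Step 1: initial configurations.** Take a minimizing sequence for $e(q)$. By Proposition 4.3, the Burgers vectors of its two discs are bounded. Passing to a subsequence, we may assume that they equal $\pm b$ for a fixed $b\in\Lambda$. We rotate $\Lambda$ so that $b>0$.

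Given $K$, choose a member $Y$ of this sequence with energy at most $e+K^{-8}$. Choose a point $x$ of $Y$ that is not regular. Lemma 4.4 gives $A_r(x)\lesssim K^{-8}$. Let $Y^{\rm in}$ be the corresponding inner pair. Move it rigidly so that $x$ is near $0$ and its exterior chart is the identity. It has energy at most $e+CK^{-8}$ and satisfies $\|h\|^2\lesssim K^{-8}$.

Up to similarity, $T=\mathbb C/(\mathbb Z+\tau\mathbb Z)$ with $\operatorname{Im}\tau>0$. By Dirichlet's approximation theorem, there are infinitely many $n$ for which some $a\in\Lambda$ satisfies $|a-nb\tau|\lesssim n^{-1/2}$. For such $n$ put
$$
T_0=\mathbb C/(nb\mathbb Z+a\mathbb Z),\qquad\mathsf h=\operatorname{Im}a .
$$
Let $K$ be maximal with $10KL\le\mathsf h$.

For $s\in\{0,1\}^K$ with $s_1=0$, insert $K$ lattice translates of $Y^{\rm in}$ into the lattice on $T_0$, at the heights $(2i+s_i)L+O(1)$. The number $N$ of particles does not depend on $s$ and is comparable to $n^2$. By Lemma 3.1 and (3.7), this pair satisfies
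$$
\mathcal E\le Ke+O(K^{-7}),\qquad\|h\|^2=O(K^{-7}),\qquad A=O(K).
$$
By (3.9), balancing it costs $O(K^{-5/2})$. An area preserving linear map within $O(n^{-3/2})$ of the identity then takes the torus to a rescaled copy of $T$. By (3.13), this costs $O(\sqrt{K/n})$.

We obtain a balanced pair $(X_s,F_s)$ on $T$, rescaled to area $N$, that satisfies (5.1). By (3.2) and (3.11), it is marked by points in the $K$ inserted defects.

Outside the $2K$ discs of Lemma 5.1, the holonomy of its chart consists of translations in $b\mathbb Z+a\mathbb Z$. So $\theta_2$ is well defined modulo $\mathsf h$. Near the $i$-th defect it satisfies
$$
\theta_2=(2i+s_i)L+O(r)\pmod{\mathsf h}.\tag{5.4}
$$

**Step 2: the heights are conserved.** Let $\mathcal U_s$ be the component of $\{D<Ke+1/K\}$ that contains $X_s$. It is a well of $H$. We show that every $X\in\mathcal U_s$ is marked and satisfies (5.4).

First move $F_s$ along a segment to the minimizing field in (3.8). Then follow a path in $\mathcal U_s$ from $X_s$ to $X$, equipped with its minimizing fields. This gives a continuous path of balanced pairs satisfying (5.1). Subdivide it finely. Consecutive configurations then differ by a diffeomorphism arbitrarily $C^1$-close to the identity, and their fields are arbitrarily close in $L^2$.

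Assume that one pair of the subdivision is marked, with centres at mutual distances at least $L/10$. Each of its $2K$ discs has nonzero Burgers vector, so it contains a point that is not regular. By (3.2), the next pair has a core point within distance $2C_0$ of it. Use one such point for each $i$ as a new centre.

Lemma 5.1 gives $S(r)=o(1)$ for the first pair. Passing to the next pair and its centres multiplies $S(r)$ by at most a constant, up to an arbitrarily small error. The enclosed charges do not change. Hence the next pair is marked too.

Apply Lemma 5.1 to both pairs. Points that are not regular for one of them are close to core points of the other. It follows that the discs of the two pairs correspond, and that corresponding centres differ by at most $d_i/10$. A loop $\gamma_i$ near the circle of radius $d_i/2$ about $x_i^+$ therefore separates the two dislocations for both pairs.

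The triangulation near $\gamma_i$ and the number of particles inside it are unchanged. Thus the chart continues with the same holonomy, and $m(\gamma_i)$ is unchanged modulo $b\mathsf h$. By (3.4), this number does not depend on the choice of the loop. So it is constant along the whole path.

The length of $\gamma_i$ and the number of particles inside it are bounded by Lemma 5.1. Consequently
$$
m(\gamma_i)=b\,\theta_2|_{\gamma_i}+O(1),
$$
and (5.4) holds for the next pair, with a constant independent of the number of steps. Since $|\nabla\theta_2|\le2$ outside the discs, (5.4) implies that the new centres are again at mutual distances at least $L/10$. This closes the induction.

**Step 3: conclusion.** A configuration in $\mathcal U_s$ determines its chart up to a symmetry of $\Lambda$. Such a symmetry has one of twelve linear parts, including the reflections that a congruence may introduce.

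Once the linear part is fixed, (5.4) determines the heights of the defects up to a common shift. They occupy less than half of $\mathbb R/\mathsf h\mathbb Z$, and $s_1=0$, so they determine $s$. Congruences permute the components of a sublevel set. Hence each congruence class of wells contains $\mathcal U_s$ for at most twelve values of $s$.

We have found at least $2^{K-1}/12$ wells, no two of which contain congruent configurations. Finally, $L$ is comparable to $K^{32/\vartheta}$ and $\mathsf h$ is comparable to $\sqrt N$, with constants depending on $T$. Therefore
$$
K\ge c_T\,N^{\vartheta/(2\vartheta+64)},
$$
and the theorem holds for every $\beta<\vartheta/(2\vartheta+64)$. ∎
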